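# Noncommutative geometry of Moyal spaces: isometry group, metric tomography, Pythagoras equality at large distance

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a Moyal space is determined by Connes' spectral distance. Consider the pure states at finite distance from the coherent states, as a bare metric space. We prove that every distance-preserving bijection between two such spaces is induced by a Euclidean motion that carries one deformation matrix to the other, up to sign. No linearity is assumed, the dimension and the rank of the deformation are arbitrary, and the same result holds for mixed states. In particular the distance determines the Planck length, the transition probabilities and the convex structure of the state space. The proof recovers from the metric the Wasserstein distances between the probability laws of the coordinate operators. We also obtain a Pythagoras equality, asymptotic at large separation, between any two states of the Moyal plane with finite variance.

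## 1 Introduction

A Riemannian manifold is entirely encoded in its distance function. By the theorem of Myers and Steenrod [21], a distance-preserving bijection is automatically a diffeomorphism that preserves the metric tensor. Connes [7] extended the distance function to any spectral triple $(\mathcal A,\mathcal H,D)$ by setting, for states $\varphi,\psi$ of $\mathcal A$,
$$
d(\varphi,\psi)=\sup\{|\varphi(a)-\psi(a)| : a=a^*\in\mathcal A,\ L(a)\le1\},\qquad L(a)=\|[D,a]\|. \tag{1.1}
$$
Pure states play the role of points. Does this distance still encode the space when the algebra is noncommutative?

Moyal spaces [11], whose coordinates satisfy $[X_\mu,X_\nu]=i\theta_{\mu\nu}$, are the basic testing ground. On the Moyal plane, the distance between eigenstates of the harmonic oscillator was computed in [5]. Martinetti and Tomassini [20] proved that a state and its translate by $\kappa$ are at distance $|\kappa|$, and deduced a Pythagoras equality on the doubled plane. The coherent states thus form a Euclidean plane, in which $\theta$ is invisible. Outside special families there is no formula for $d$, even on the symplectic orbits discussed in [20].

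Our main result, theorem 5.1, answers the question positively for all Moyal spaces. Let $\mathcal P_1(\theta)$ and $\mathcal S_1(\theta)$ be the sets of pure states, and of all states, at finite distance from the coherent states. Every distance-preserving bijection
$$
\mathcal P_1(\theta)\to\mathcal P_1(\theta')\qquad\text{or}\qquad\mathcal S_1(\theta)\to\mathcal S_1(\theta')
$$
acts on Wigner functions by a Euclidean motion
$$
x\mapsto Rx+c,\qquad\text{with}\quad \theta'=\pm R\theta R^T. \tag{1.2}
$$
This is a Myers–Steenrod theorem for Moyal spaces. It is also a version of Wigner's theorem on quantum symmetries, with the spectral distance in place of the transition probability.

Isometries of noncommutative spaces are usually studied among the automorphisms of the algebra [22, 1]. Dropping this assumption is a real change. The state space of $C[0,1]$ has an isometry that is not affine and does not preserve pure states [12], and the metric spaces of states can carry less information than the quantum metric spaces of Rieffel [24] (see [15]). For $\theta=0$ and mixed states, (1.2) is the rigidity of the 1-Wasserstein space, due to Gehér, Titkos and Virosztek [12, 13] after Kloeckner's work on the quadratic case [16]. We use its one-dimensional case. Wigner-type theorems for quadratic transport costs on finite-dimensional Hilbert spaces are proved in [3, 4]. To our knowledge, no such classification was available for the spectral distance on an infinite-dimensional noncommutative algebra.

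Our second result, theorem 6.1, concerns any two states of the Moyal plane with finite variance. Move one of them to infinity in a direction $e$, and let $k$ be the orthogonal direction. Then
$$
d(\varphi,\psi_{te})^2=\big(t+e\cdot(b(\psi)-b(\varphi))\big)^2+W_2\big(\mu_k(\varphi),\mu_k(\psi)\big)^2+o(1), \tag{1.3}
$$
where $b$ is the barycentre and $\mu_k$ is the law of the transverse coordinate.

The paper is organized as follows. Section 2 compares $d$ with classical transport. Section 3 shows that an isometry acts on barycentres by a Euclidean motion. Section 4 recovers the distances between the laws of the coordinates. Its most technical part deals with pure states, where mixtures are not available. Section 5 proves the main theorem, section 6 proves (1.3), and section 7 gives applications.

**Notations and terminology.** An *isometry* is a distance-preserving bijection. $\mathcal W_1(\mathbb R^n)$ is the space of probability measures with finite first moment, and $W_p$ is the Wasserstein distance of order $p$. By Kantorovich duality, $W_1(\mu,\mu')$ is the supremum of $\int F\,d(\mu-\mu')$ over $F\in C_c^\infty$ with $|\nabla F|\le1$. We keep this formula for arbitrary probability measures. The image of $\mu$ under $x\mapsto k\cdot x$ is $k_*\mu$. Inner products are antilinear in the first variable.

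## 2 Moyal spaces

### 2.1 Spectral triple and translations

Let $\theta$ be a real antisymmetric $n\times n$ matrix. Put $V=\operatorname{ran}\theta$, $Z=\ker\theta=V^\perp$ and $2N=\dim V$. The Weyl operators $W(k)=e^{iX_k}$, $k\in\mathbb R^n$, satisfy
$$
W(k)W(l)=e^{-\frac i2k\cdot\theta l}\,W(k+l),\qquad [X_k,X_l]=i\,k\cdot\theta l .
$$
The Moyal algebra $\mathcal A_\theta$ consists of the integrals $\int f(k)W(k)\,dk$ with $f$ Schwartz.

A *Darboux basis* is a family $q_1,p_1,\dots,q_N,p_N$ of operators $X_k$, $k\in V$, satisfying the canonical commutation relations. It identifies the $C^*$-closure of $\mathcal A_\theta$ with $C_0(Z)\otimes\mathbb K(L^2(\mathbb R^N))$. A pure state is then given by a central character $z\in Z$ and a unit vector $\xi\in L^2(\mathbb R^N)$.

Translations act by $\alpha_\kappa W(k)=e^{ik\cdot\kappa}W(k)$, with generators $\partial_\kappa$. Those along $V$ are inner:
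$$
W(l)\,a\,W(l)^*=\alpha_{\theta l}(a),\qquad i[X_l,a]=\partial_{\theta l}a. \tag{2.1}
$$
The Dirac operator $D=-i\gamma^\mu\partial_\mu$ gives $L(a)=\|\gamma^\mu\otimes\partial_\mu a\|$. Taking the anticommutator with $\kappa_\mu\gamma^\mu$ yields
$$
\|\partial_\kappa a\|\le|\kappa|L(a),\qquad\|\alpha_\kappa a-a\|\le|\kappa|L(a). \tag{2.2}
$$

For a state $\varphi$ and a probability measure $\mu$ on $\mathbb R^n$ we write
$$
\varphi_\kappa=\varphi\circ\alpha_\kappa,\qquad\varphi*\mu=\int\varphi_\kappa\,d\mu(\kappa),\qquad\hat\varphi(k)=\varphi(W(k)).
$$
Translations preserve $d$, and $\hat\varphi$ determines $\varphi$. The *marginal* $\mu_k(\varphi)$ is the law of $X_k$ in the state $\varphi$. Its characteristic function is $t\mapsto\hat\varphi(tk)$.

### 2.2 Husimi measures

This paragraph uses standard tools of phase-space analysis [25]. Similar comparisons with classical distances appear in [26, 23, 14].

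We call *vacuum* the ground state $\omega$ of the harmonic oscillator of some Darboux basis, with $z=0$. Its translates are the coherent states. One has $\hat\omega(k)=e^{-Q(k)/2}$, where $Q(k)$ is the variance of $X_k$. For a given $k$, squeezing the Darboux basis makes $Q(k)$ arbitrarily small.

The anti-Wick quantization $F\mapsto T_F$ associated with $\omega$ sends $e^{ik\cdot x}$ to $e^{-Q(k)/2}W(k)$. It is unital and completely positive, commutes with translations, and maps Schwartz functions into $\mathcal A_\theta$. The *Husimi measure* $\nu_\varphi$ is defined by $\int F\,d\nu_\varphi=\varphi(T_F)$. Its characteristic function is $\hat\varphi\,e^{-Q/2}$. So $k_*\nu_\varphi$ is the convolution of $\mu_k(\varphi)$ with a centred Gaussian of variance $Q(k)$.

Let $\sigma$ be the Gaussian measure with characteristic function $e^{-Q}$.

**Lemma 2.1.** *For all states $\varphi,\psi$ and all $\mu,\mu'\in\mathcal W_1(\mathbb R^n)$,*
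$$
\varphi*\sigma=\omega*\nu_\varphi, \tag{2.3}
$$
$$
d(\varphi*\mu,\varphi*\mu')\le W_1(\mu,\mu'), \tag{2.4}
$$
$$
W_1(\nu_\varphi,\nu_\psi)\le d(\varphi,\psi). \tag{2.5}
$$

*Proof.* Both sides of (2.3) have characteristic function $\hat\varphi\,e^{-Q}$. By (2.2), the function $\kappa\mapsto\varphi_\kappa(a)$ is $L(a)$-Lipschitz, which gives (2.4). Complete positivity gives $L(T_F)\le\sup\|\gamma^\mu\partial_\mu F\|=\sup|\nabla F|$ for real $F\in C_c^\infty$. Hence (2.5). ∎

**Definition 2.2.** $\mathcal S_1(\theta)$ is the set of states at finite distance from $\omega$, and $\mathcal P_1(\theta)$ is the subset of pure states.

By the lemma, $\varphi\in\mathcal S_1(\theta)$ if and only if $\nu_\varphi$ has finite first moment, that is, if and only if every marginal does. The definition is therefore independent of the vacuum. From now on all states belong to $\mathcal S_1(\theta)$. The *barycentre* $b(\varphi)\in\mathbb R^n$ is the mean of $\nu_\varphi$, so that $k\cdot b(\varphi)$ is the mean of $\mu_k(\varphi)$.

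**Proposition 2.3.** *For any unit vector $k$ one has $W_1(\mu_k(\varphi),\mu_k(\psi))\le d(\varphi,\psi)$. If $e$ is a unit vector orthogonal to $k$, then*
$$
\big(e\cdot(b(\psi)-b(\varphi))\big)^2+W_1\big(\mu_k(\varphi),\mu_k(\psi)\big)^2\le d(\varphi,\psi)^2. \tag{2.6}
$$

*Proof.* Let $(Y,Y')$ be an optimal coupling of $\nu_\varphi$ and $\nu_\psi$, and put $U=Y'-Y$. Then $\mathbb E|U|\ge\mathbb E|k\cdot U|$, and by Jensen's inequality
$$
(\mathbb E|U|)^2\ge(\mathbb E\,e\cdot U)^2+(\mathbb E|k\cdot U|)^2.
$$
Moreover $\mathbb E|k\cdot U|\ge W_1(\mu_k(\varphi),\mu_k(\psi))-2\sqrt{Q(k)}$. Use (2.5) and let $Q(k)\to0$. ∎

In particular $b$ is 1-Lipschitz. Together with (2.2), this gives back on $\mathcal S_1(\theta)$ the equality $d(\varphi,\varphi_\kappa)=|\kappa|$ of [20].

### 2.3 Defect in a direction

For a unit vector $e$, define the *defect*
$$
\Delta_e(\varphi,\psi)=d(\varphi,\psi)-e\cdot(b(\psi)-b(\varphi))\ \ge0 .
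$$
It is translation invariant and satisfies the triangle inequality. We write $\varphi\prec_e\psi$ when it vanishes.

For $t>0$ put
$$
g_t(u)=|u+te|-t-e\cdot u,\qquad c(t)=\int g_t\,d\sigma .
$$
Then $0\le g_t(u)\le2|u|$, and $g_t\to0$ pointwise as $t\to\infty$. So $c(t)\to0$.

**Lemma 2.4.** *Write $\bar\varphi=\varphi*\sigma$. For $r,t>0$ and any coupling $(Y,Y')$ of $\nu_\varphi$ and $\nu_\psi$,*
$$
\Delta_e(\varphi,\bar\varphi_{re})\le c(r),\qquad\Delta_e(\bar\varphi,\varphi_{re})\le c(r), \tag{2.7}
$$
$$
\Delta_e(\varphi,\psi_{(t+2r)e})\le2c(r)+\mathbb E\,g_t(Y'-Y). \tag{2.8}
$$
*Consequently*
$$
\lim_{t\to+\infty}\Delta_e(\varphi,\psi_{te})=0. \tag{2.9}
$$

*Proof.* The bounds (2.7) follow from (2.4) and the symmetry of $\sigma$. By (2.3) and (2.4), $\Delta_e(\bar\varphi,\bar\psi_{te})\le\mathbb E\,g_t(Y'-Y)$. The triangle inequality gives (2.8), and dominated convergence gives (2.9). ∎

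## 3 Isometries and the barycentre

In this section $\Phi:\mathcal X\to\mathcal X'$ is an isometry, where $(\mathcal X,\mathcal X')$ is either $(\mathcal P_1(\theta),\mathcal P_1(\theta'))$ or $(\mathcal S_1(\theta),\mathcal S_1(\theta'))$. The matrices have sizes $n$ and $n'$. Equation (2.9) says that the components of the barycentre are Busemann functions, and we use this to show that $\Phi$ respects them.

**Lemma 3.1.** *Let $e\in\mathbb R^{n'}$ be a unit vector. The function $\beta(\varphi)=e\cdot b(\Phi\varphi)$ extends to a 1-Lipschitz function on $\mathcal S_1(\theta)$ such that*
$$
\beta(\varphi*\mu)=\int\beta(\varphi_\kappa)\,d\mu(\kappa)\qquad\forall\,\varphi\in\mathcal X,\ \mu\in\mathcal W_1(\mathbb R^n).
$$

*Proof.* Let $\omega'$ be a vacuum for $\theta'$, and put $\lambda_t=\Phi^{-1}(\omega'_{te})$. Then $d(\lambda_s,\lambda_t)=|s-t|$. For $\psi\in\mathcal S_1(\theta)$, the functions $t\mapsto d(\psi,\lambda_{\pm t})-t$ are nonincreasing, and bounded in absolute value by $d(\psi,\lambda_0)$ for $t\ge 0$. Their limits $B_\pm(\psi)$ are 1-Lipschitz and satisfy $B_++B_-\ge0$.

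By (2.9), applied in $\mathcal X'$, one has $B_\pm=\mp\beta$ on $\mathcal X$. Formula (1.1) is convex in each argument, so
$$
B_\pm(\varphi*\mu)\le\int B_\pm(\varphi_\kappa)\,d\mu(\kappa)=\mp\int\beta(\varphi_\kappa)\,d\mu(\kappa).
$$
The two right-hand sides add up to zero, so both inequalities are equalities. The required extension is $B_-$. ∎

**Lemma 3.2.** *Let $\Psi$ be an isometry of $\mathcal X$ with $\sup_\varphi d(\varphi,\Psi\varphi)<\infty$. Then $b(\Psi\varphi)-b(\varphi)$ does not depend on $\varphi$.*

*Proof.* Fix a unit vector $e$ and put $u(\varphi)=e\cdot(b(\Psi\varphi)-b(\varphi))$. This function is bounded on $\mathcal X$. Let $m$ and $M$ be its infimum and supremum there. By lemma 3.1, $u$ extends to $\mathcal S_1(\theta)$ with
$$
u(\psi)\le u(\varphi)+\Delta_e(\varphi,\psi),\qquad u(\omega*\mu)=\int u(\omega_\kappa)\,d\mu(\kappa).
$$
The first relation and (2.9) show that $u(\psi_{te})\to m$ as $t\to+\infty$, for every $\psi\in\mathcal X$.

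This convergence is uniform on bounded subsets of $\mathcal X$. Indeed, (2.7) and (2.3) give
$$
m\le u(\psi_{te})\le c(r)+\int u(\omega_{\kappa+(t-r)e})\,d\nu_\psi(\kappa).
$$
The integrand is bounded and 2-Lipschitz in $\kappa$, so it tends to $m$ locally uniformly. For $\psi$ in a bounded set, the measures $\nu_\psi$ have bounded first moments by (2.5), and hence are tight. It remains to let $t\to\infty$ and then $r\to\infty$.

Now apply this to $\Psi^{-1}$. The associated function $\tilde u$ satisfies $\tilde u\circ\Psi=-u$, so its infimum is $-M$. The states $\psi^t=(\Psi(\omega_{te}))_{-te}$ form a bounded set. Therefore
$$
-u(\omega_{te})=\tilde u\big((\psi^t)_{te}\big)\longrightarrow-M .
$$
Since also $u(\omega_{te})\to m$, we get $m=M$. ∎

**Proposition 3.3.** *One has $n=n'$, and there exist $R\in O(n)$ and $c\in\mathbb R^n$ such that $b(\Phi\varphi)=R\,b(\varphi)+c$ for all $\varphi\in\mathcal X$.*

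*Proof.* Conjugating the translation by $\kappa$ with $\Phi$ gives an isometry of $\mathcal X'$ that moves every point by $|\kappa|$. By lemma 3.2, the vector
$$
R\kappa=b(\Phi(\varphi_\kappa))-b(\Phi\varphi)
$$
does not depend on $\varphi$. It is additive in $\kappa$ and $|R\kappa|\le|\kappa|$, so $R$ is a linear contraction.

With $\beta$ as in lemma 3.1, the function $w=\beta-e\cdot Rb$ is translation invariant on $\mathcal X$. By that lemma and (2.3),
$$
w(\varphi)=w(\varphi*\sigma)=w(\omega*\nu_\varphi)=w(\omega).
$$
Hence $b\circ\Phi=Rb+c$. The same argument applies to $\Phi^{-1}$. Since $b$ is onto, $R$ is invertible and $R^{-1}$ is also a contraction. ∎

## 4 Metric tomography

We now recover the distances between marginals from $d$ and $b$ alone.

**Definition 4.1.** For a unit vector $k$, let $\delta_k$ be the largest pseudo-distance on $\mathcal X$ such that $\delta_k\le d$, and $\delta_k(\varphi,\psi)=0$ whenever $\varphi\prec_e\psi$ for some unit vector $e\perp k$.

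Equivalently, $\delta_k$ is the infimum of the lengths of finite chains in $\mathcal X$, where such steps are free of charge in either direction.

**Proposition 4.2.** *Assume that $\mathcal X=\mathcal S_1(\theta)$, or that $\mathcal X=\mathcal P_1(\theta)$ and $k\in V$. Then $\mu_k(\mathcal X)$ is dense in $\mathcal W_1(\mathbb R)$, and*
$$
\delta_k(\varphi,\psi)=W_1\big(\mu_k(\varphi),\mu_k(\psi)\big). \tag{4.1}
$$

The inequality $\ge$ follows from proposition 2.3. The rest of this section proves the converse inequality and the density.

### 4.1 Mixed states

Let $\mu$ be finitely supported. Suppose that $\mu'$ is obtained by moving one atom, of mass $m$, by $te$ with $t>0$. By (2.4), $d(\varphi*\mu,\varphi*\mu')\le mt$, so $\varphi*\mu\prec_e\varphi*\mu'$. We may therefore project all atoms onto the line $\mathbb Rk$ at no cost. By (2.4) and the density of finitely supported measures,
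$$
\delta_k(\varphi*\mu,\varphi*\mu')\le W_1(k_*\mu,k_*\mu')\qquad\forall\,\mu,\mu'\in\mathcal W_1(\mathbb R^n).
$$
Passing through $\varphi*\sigma=\omega*\nu_\varphi$ and $\psi*\sigma=\omega*\nu_\psi$, we obtain
$$
\delta_k(\varphi,\psi)\le2\sqrt{2Q(k)}+W_1(k_*\nu_\varphi,k_*\nu_\psi).
$$
Letting $Q(k)\to0$ proves (4.1). The marginals of the states $\omega*\mu$ give the density in the same limit.

### 4.2 Pure states: continuity estimates

Let now $\mathcal X=\mathcal P_1(\theta)$ and $k\in V$. Translations along $Z\subset k^\perp$ are free, so we may assume that the central characters vanish. We identify unit vectors with states.

Choose a Darboux basis with $q_1=X_k$ and $p_1=X_l$, where $l\in V$ and $\theta l=k$. By (2.1), translation by $tk$ is the shift by $t$ of the first variable of $L^2(\mathbb R^N)$. We denote this variable by $s$. Let $\mathcal D$ be the space of vectors for which
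$$
\|\xi\|_1^2=\|\xi\|^2+\sum_j\big(\|q_j\xi\|^2+\|p_j\xi\|^2\big)
$$
is finite.

For $a=a^*\in\mathcal A_\theta$ with $L(a)\le1$, we write $A$ for the operator $a-\omega(a)$ on $L^2(\mathbb R^N)$. All constants below are independent of $a$.

**Lemma 4.3.**

*i) One has $\|A\xi\|\le C\|\xi\|_1$. Hence, for unit vectors in $\mathcal D$,*
$$
d(\xi,\xi')\le C(\|\xi\|_1+\|\xi'\|_1)\,\|\xi-\xi'\|. \tag{4.2}
$$

*ii) For $\xi,\zeta$ in a bounded subset of the Schwartz space, $\langle A\xi,e^{\pm iMq_1}\zeta\rangle=O(1/M)$ as $M\to\infty$.*

*iii) Finite combinations of Hermite functions are $d$-dense among the states of $\mathcal P_1(\theta)$ with $z=0$.*

*Proof.* Put $F(\kappa)=\omega_\kappa(a)-\omega(a)$, so that $|F(\kappa)|\le|\kappa|$. By (2.3), $T_F=\int\alpha_\kappa(A)\,d\sigma(\kappa)$. Hence $\|A-T_F\|\le C$ by (2.2). The Schwarz inequality for positive maps gives
$$
\|T_F\xi\|^2\le\int|\kappa|^2d\nu_\xi\le C\|\xi\|_1^2 .
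$$
This proves i).

For ii), write $\pm Me^{\pm iMq_1}=[p_1,e^{\pm iMq_1}]$. The vectors $A\xi$ and $p_1A\xi=Ap_1\xi+[p_1,A]\xi$ are bounded, by i) and (2.2).

For iii), let $|\cdot|_0$ be the Euclidean norm of the Darboux coordinates on $V$, and put $\mathcal N(\xi)^2=\int(1+|\kappa|_0)\,d\nu_\xi$. The same decomposition of $A$ gives $|\langle\xi,A\zeta\rangle|\le C\mathcal N(\xi)\mathcal N(\zeta)$. By rotation invariance, the quadratic form $\mathcal N^2$ is diagonal in the Hermite basis. So the Hermite expansion of $\xi$ converges for $\mathcal N$, and its normalized partial sums converge for $d$. ∎

### 4.3 Pure states: free unitaries

The next lemma provides steps of zero defect that are not translations.

**Lemma 4.4.** *Let $0\ne l\in V$, $e=\theta l/|\theta l|$, $x\in\mathbb R$, and*
$$
\Theta=(X_l-x-i)(X_l-x+i)^{-1}.
$$
*Then $\Theta\xi\prec_e\xi$ for every unit vector $\xi\in\mathcal D$, and the state $\Theta\xi$ is not a translate of $\xi$.*

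*Proof.* Put $r=(X_l-x+i)^{-1}\xi$. Expanding both terms and using (2.1), we find
$$
\langle\xi,a\xi\rangle-\langle\Theta\xi,a\Theta\xi\rangle=2\langle r,(\partial_{\theta l}a)\,r\rangle .
$$
So $d(\Theta\xi,\xi)\le2|\theta l|\,\|r\|^2$.

On the other hand, $\Theta=-e^{iG(X_l-x)}$ with $G=2\arctan$. Hence, for every $m\in\mathbb R^n$,
$$
\Theta^*X_m\Theta=X_m-(m\cdot\theta l)\,G'(X_l-x).
$$
Since $\langle\xi,G'(X_l-x)\xi\rangle=2\|r\|^2$, this gives $b(\xi)-b(\Theta\xi)=2\|r\|^2\theta l$. The defect therefore vanishes.

If $\Theta\xi$ were a translate of $\xi$, it would be a translate along $\theta l$, so $\Theta\xi=c\,e^{itX_l}\xi$ for some $c$ and $t$. The spectral measure of $\xi$ for $X_l$ would then be carried by a discrete set. This is impossible, since $X_l$ has no eigenvalue. ∎

For a bounded operator $B$, put
$$
\operatorname{Lip}B=\sup_{0\neq\kappa\in V}\|\alpha_\kappa B-B\|/|\kappa| .
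$$
On unitaries, $\operatorname{Lip}$ is subadditive under products, and $\|U\xi\|_1\le\|\xi\|_1+C\operatorname{Lip}(U)\|\xi\|$. For $B=B^*$ one has $\operatorname{Lip}e^{iB}\le\operatorname{Lip}B$.

Call a unitary $U$ *free* if $\operatorname{Lip}U<\infty$ and $\delta_k(\xi,U\xi)=0$ for all unit vectors $\xi\in\mathcal D$. Free unitaries form a group. By (4.2), this group has the following closure property:

> $(*)$ If free unitaries $U_j$ converge strongly to a unitary $U$, and $\sup_j\operatorname{Lip}U_j<\infty$, then $U$ is free.

Let $h_0,h_1,\dots$ be the Hermite basis of $L^2(\mathbb R^{N-1})$. For $N=1$ it consists of $h_0=1$ alone.

**Lemma 4.5.** *The unitary $e^{iB}$ is free if $B=B^*$ is of the form $F(q_1)$, or is a finite sum $\sum F_{ij}(q_1)\otimes|h_i\rangle\langle h_j|$, with $F,F_{ij}\in C_c^\infty(\mathbb R)$.*

*Proof.* Let $K=\{l\in V:k\cdot\theta l=0\}$, and fix $0\neq l\in K$. We approximate phases by quotients of Blaschke products, in the spirit of [10].

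The real Lipschitz functions $F$ for which $e^{iF(X_l)}$ is free form an additive group. By $(*)$, this group is closed under pointwise limits with bounded Lipschitz constants. By lemma 4.4 it contains all translates of $G$. So for every real $c$ it contains
$$
c\,G'(\cdot-x)=\lim_{m\to\infty}m\big(G(\cdot-x+c/m)-G(\cdot-x)\big).
$$
Now $\int\cos(x+x_0)\,G'(\lambda-x)\,dx$ is a nonzero multiple of $\cos(\lambda+x_0)$. The Riemann sums of this integral have uniformly bounded derivatives in $\lambda$. Thus $e^{ic\cos(X_l+x_0)}$ is free for all real $c$ and $x_0$.

Next, let $B=\sum B_j$ be a finite sum of such cosines, with $l_j\in K$. The products $(\prod_je^{iB_j/m})^m$ converge in norm to $e^{iB}$. Their $\operatorname{Lip}$ is at most $\sum\operatorname{Lip}B_j$. So $e^{iB}$ is free.

Finally, the operators $X_l$, $l\in K$, are the linear combinations of $q_1$ and of the $q_j,p_j$ with $j\ge2$. Each $B$ in the statement is therefore an integral $\int f(l)W(l)\,dl$ over $\mathbb Rk$ or over $K$, with $f$ Schwartz. Its symmetric Riemann sums are finite sums of cosines. They converge strongly, with bounded norm and bounded $\operatorname{Lip}$. We conclude by $(*)$. ∎

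**Lemma 4.6.** *Every pure state is a $\delta_k$-limit of vectors $v\otimes h_0$ with $0\le v\in C_c^\infty(\mathbb R)$.*

*Proof.* By lemma 4.3, we may start from a finite sum $\xi=\sum\xi_j(s)h_j$ with $\xi_j\in C_c^\infty$. Take $0\le\chi\in C_c^\infty$ equal to $1$ near all the supports. The curve $\xi_0(\mathbb R)\subset\mathbb C$ has measure zero, so there are arbitrarily small $c\in\mathbb C$ for which $\xi_0+c$ never vanishes. Replace $\xi_0$ by $\chi\cdot(\xi_0+c)$, and normalize.

A free unitary $e^{iF(q_1)}$ now brings the vector to the form $u(s)h_0+w(s)$. Here $w(s)\perp h_0$, $u\ge0$, and $u>0$ near $\operatorname{supp}w$. Define
$$
iB(s)=\frac{\arctan(|w|/u)}{|w|}\,\big(|h_0\rangle\langle w|-|w\rangle\langle h_0|\big),
$$
with $B=0$ where $w=0$. For $u>0$, the scalar factor is a smooth function of $|w|^2$ and $u$. So $e^{iB}$ is free by lemma 4.5. It rotates $uh_0+w$ to $(u^2+|w|^2)^{1/2}h_0$. ∎

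### 4.4 Pure states: transport by an oscillating component

It remains to change the marginal at the classical cost. We give a small part of the wave function a large momentum. That part then behaves like a component of a mixture, and can be translated on its own. We omit the factor $h_0$ from the notation.

Fix a real $f\in C_c^\infty(\mathbb R)$ and a compact interval $I$ containing a neighbourhood of its support. Call a family of smooth probability densities *admissible* if its members all equal one Gaussian function outside $I$, and are uniformly positive and bounded in $C^\infty$ on $I$.

**Lemma 4.7.** *As $\eta\to0^+$, uniformly for $\rho$ in an admissible family,*
$$
\delta_k\Big(\sqrt\rho,\ \sqrt{\rho\mp\eta^9(f^2)'}\Big)\le\eta^9\|f\|^2+O(\eta^{10}).
$$

*Proof.* Put $\varepsilon=\eta^4$ and $M=\eta^{-6}$, so that
$$
\varepsilon^2\eta=\eta^9,\qquad\varepsilon/M=\varepsilon^4M=\varepsilon^2\eta^2=\eta^{10}.
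$$
For $t\in\{0,\pm\eta\}$ let $f_t=f(\cdot-t)$, and define
$$
v=\sqrt{\rho-\varepsilon^2f^2},\qquad w_t(s)=i\sqrt2\,\varepsilon f_t(s)\cos M(s-t),
$$
$$
\zeta_t=v+w_t,\qquad\rho_t=v^2+\varepsilon^2f_t^2 .
$$
Then $\rho_0=\rho$, and
$$
|\zeta_t|^2=\rho_t+\varepsilon^2f_t^2\cos2M(s-t). \tag{4.3}
$$
The vectors $\zeta_t$ all have the same norm, which is $1+O(\varepsilon^2/M)$. Normalizing them does not affect the estimates below. For $t=\pm\eta$ we use the chain
$$
\sqrt{\rho_0},\quad|\zeta_0|,\quad\zeta_0,\quad\zeta_t,\quad|\zeta_t|,\quad\sqrt{\rho_t},\quad\sqrt{\rho\mp\eta^9(f^2)'}.
$$

i) The phase of $\zeta_t$ belongs to $C_c^\infty$. So $\delta_k(\zeta_t,|\zeta_t|)=0$ by lemma 4.5, and likewise for $t=0$.

ii) Put $r=|\zeta_t|-\sqrt{\rho_t}$, where $t$ may also be $0$. By (4.3), $r$ is supported in $I$, and
$$
r=\frac{\varepsilon^2f_t^2}{2\sqrt{\rho_t}}\cos2M(s-t)+O(\varepsilon^4),\qquad\|r\|=O(\varepsilon^2),\qquad\|r\|_1=O(\varepsilon^2M).
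$$
Lemma 4.3 gives
$$
2\operatorname{Re}\langle A\sqrt{\rho_t},r\rangle+\langle r,Ar\rangle=O(\varepsilon^2/M+\varepsilon^4+\varepsilon^4M).
$$
Hence $d(|\zeta_t|,\sqrt{\rho_t})=O(\eta^{10})$.

iii) The vector $w_t$ is the translate of $w_0$ by $tk$. By (2.2) and lemma 4.3 ii),
$$
|\langle\zeta_t,A\zeta_t\rangle-\langle\zeta_0,A\zeta_0\rangle|\le\eta\|w_0\|^2+2|\langle Av,w_t-w_0\rangle|\le\eta\varepsilon^2\|f\|^2+O(\varepsilon/M).
$$
Hence $d(\zeta_0,\zeta_t)\le\eta^9\|f\|^2+O(\eta^{10})$.

iv) By Taylor's formula, $\rho_{\pm\eta}=\rho\mp\eta^9(f^2)'+O(\eta^{10})$, with an error supported in $I$. By (4.2), the last step costs $O(\eta^{10})$. ∎

*End of the proof of proposition 4.2.* Both sides of (4.1) are continuous for $\delta_k$. By lemma 4.6 it suffices to consider two unit vectors $0\le v,\tilde v\in C_c^\infty(\mathbb R)$.

Let $g$ be a Gaussian of norm $1$, and put
$$
\rho=(1-\lambda)v^2+\lambda g^2,\qquad\tilde\rho=(1-\lambda)\tilde v^2+\lambda g^2 .
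$$
As $\lambda\to0^+$, $\sqrt\rho\to v$ in $L^2$. The norms $\|\sqrt\rho\|_1$ stay bounded, because $|(\sqrt\rho)'|^2\le v'^2+g'^2$. So by (4.2) it is enough to prove
$$
\delta_k(\sqrt\rho,\sqrt{\tilde\rho})\le W_1(\rho,\tilde\rho).
$$

The function $J(s)=\int_{-\infty}^s(\rho-\tilde\rho)$ belongs to $C_c^\infty$. One has $\tilde\rho=\rho-J'$ and $W_1(\rho,\tilde\rho)=\int|J|$. Take $0\le\chi\in C_c^\infty$ positive on $\operatorname{supp}J$, and $\tau>0$. The functions
$$
f_\pm=\Big(\tfrac12\big(\sqrt{J^2+\tau^2\chi^4}\pm J\big)\Big)^{1/2}
$$
belong to $C_c^\infty$, and $J=f_+^2-f_-^2$.

Let $\eta^9=1/m$ with $m$ a large integer. Starting from $\rho$, alternately subtract $(f_+^2)'/m$ and add $(f_-^2)'/m$, each $m$ times. We arrive at $\tilde\rho$, and all intermediate densities lie in one admissible family, independent of $m$. Lemma 4.7 gives
$$
\delta_k(\sqrt\rho,\sqrt{\tilde\rho})\le\|f_+\|^2+\|f_-\|^2+O(\eta)=\int\sqrt{J^2+\tau^2\chi^4}+O(\eta).
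$$
Let $m\to\infty$, then $\tau\to0$. This proves (4.1). The densities $v^2$ are dense in $\mathcal W_1(\mathbb R)$, which gives the remaining assertion. ∎

## 5 Isometries of Moyal spaces

### 5.1 Main result

**Theorem 5.1.** *Let $\theta,\theta'$ be real antisymmetric matrices of sizes $n,n'$. Let $\Phi$ be an isometry from $\mathcal P_1(\theta)$ onto $\mathcal P_1(\theta')$, or from $\mathcal S_1(\theta)$ onto $\mathcal S_1(\theta')$. Then $n=n'$, and there are unique $R\in O(n)$ and $c\in\mathbb R^n$ such that*
$$
\theta'=\pm R\theta R^T,\qquad\widehat{\Phi\varphi}(k)=e^{ik\cdot c}\,\hat\varphi(R^Tk)\quad\forall\,\varphi,\ k. \tag{5.1}
$$
*Conversely, every pair $(R,c)$ with $R\in O(n)$ and $\theta'=\pm R\theta R^T$ defines an isometry by this formula.*

*Proof.* i) We begin with the converse. The map $W'(k)\mapsto e^{ik\cdot c}W(R^Tk)$ defines a $*$-isomorphism $\mathcal A_{\theta'}\to\mathcal A_\theta$ if the sign is $+$, and a $*$-anti-isomorphism if the sign is $-$. Its effect on $L$ is to replace the $\gamma^\mu$ by their rotated matrices, transposed in the second case.

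These matrices again satisfy the Clifford relations. An irreducible system of such matrices is unique up to unitary equivalence and a global sign. So $L$ is preserved, and $d$ is preserved too.

ii) Let now $\Phi$ be any isometry. By proposition 3.3 and i), we may compose $\Phi$ with a Euclidean motion, conjugate $\theta'$ accordingly, and assume that $b\circ\Phi=b$. Then $\Phi$ preserves every relation $\prec_e$, and hence every $\delta_k$.

iii) In the pure case, we check that $\theta$ and $\theta'$ have the same range. Suppose that $e\notin V$ and $\varphi\prec_e\psi$, and put $t=d(\varphi,\psi)$. Then $b(\psi)=b(\varphi)+te$, so $\psi$ and $\varphi_{te}$ have the same central character. By (2.6), their characteristic functions agree on $e^\perp$. A pure state satisfies
$$
\hat\varphi(k+z)=e^{iz\cdot b(\varphi)}\hat\varphi(k)\qquad\forall z\in Z, \tag{5.2}
$$
and $e^\perp+Z=\mathbb R^n$. Therefore $\psi=\varphi_{te}$.

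Thus, for $e\notin V$, every pure state has exactly one $\prec_e$-predecessor at each distance. For $e\in V$ this is false, by lemma 4.4. Hence $V$ is determined by $d$ and $b$, and $V=V'$.

iv) Let $k$ be a unit vector, taken in $V$ in the pure case. By proposition 4.2, the map $\mu_k(\varphi)\mapsto\mu_k(\Phi\varphi)$ is a well-defined isometry between dense subsets of $\mathcal W_1(\mathbb R)$. It extends to an isometry of this complete space, and the extension preserves the mean.

By the theorem of Gehér, Titkos and Virosztek [12], every isometry of $\mathcal W_1(\mathbb R)$ is the push-forward by a map $s\mapsto\pm s+s_0$. Ours is therefore the identity, that is, $\mu_k(\Phi\varphi)=\mu_k(\varphi)$. It follows that $\widehat{\Phi\varphi}=\hat\varphi$, using (5.2) in the pure case.

v) The two spaces thus have the same set of characteristic functions. Every state with finite variances satisfies the uncertainty relation
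$$
\operatorname{Var}(X_k)\operatorname{Var}(X_l)\ge\tfrac14(k\cdot\theta l)^2 .
$$
The right-hand side is the infimum of the left-hand side over all vacua. Indeed, if $k\cdot\theta l\ne0$, the $V$-components of $k$ and $l$ can be rescaled and completed to a Darboux basis. Otherwise they can be squeezed simultaneously.

So $(k\cdot\theta l)^2=(k\cdot\theta'l)^2$ for all $k,l$. The product of the two polynomials $k\cdot(\theta-\theta')l$ and $k\cdot(\theta+\theta')l$ vanishes identically, whence $\theta'=\pm\theta$. Uniqueness of $(R,c)$ follows from $b\circ\Phi=Rb+c$. ∎

### 5.2 Discussion

The restriction to a single component is necessary. The spectral distance takes the value $+\infty$ [5], and translating each component by its own vector gives an isometry of the whole state space. For $\theta=0$, the component we keep is the usual space $\mathcal W_1(\mathbb R^n)$.

Recovering a measure from its projections is a familiar final step in the rigidity of classical Wasserstein spaces [16, 2]. Those proofs first identify the Dirac masses, which have no analogue when $\theta\ne0$. Sections 3 and 4 replace that part of the argument. Step v) is close to the results of Dias and Prata on the coordinate changes that preserve Wigner functions [8, 9].

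The choice of the Dirac seminorm is not essential. The proof applies word for word to $L(a)=\sup_{|\kappa|=1}\|\partial_\kappa a\|$, which also satisfies (2.2), (2.5) and the invariance in step i).

## 6 Pythagoras equality at large distance

On the plane, the estimates of section 2 give the exact rate in (2.9).

**Theorem 6.1.** *Let $n=2$, and let $(e,k)$ be an orthonormal basis. Let $\varphi,\psi$ be states whose marginals have finite variance. Then (1.3) holds as $t\to+\infty$.*

*Proof.* Put $w=W_2(\mu_k(\varphi),\mu_k(\psi))$. By the definition of the defect, it suffices to show that
$$
t\,\Delta_e(\varphi,\psi_{te})\to w^2/2 .
$$
For a given vacuum put $w_Q=W_2(k_*\nu_\varphi,k_*\nu_\psi)$. Then $|w_Q-w|\le2\sqrt{Q(k)}$.

The functions $t\,g_t(u)$ converge locally uniformly to $(k\cdot u)^2/2$. Treating separately $|u|\le t/2$ and $|u|>t/2$, one also finds $0\le t\,g_t(u)\le4|u|^2$.

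By (2.5), $\Delta_e(\varphi,\psi_{te})\ge\mathbb E\,g_t(Y'-Y)$ for some coupling of $\nu_\varphi$ and $\nu_\psi$ that depends on $t$. The set of couplings is weakly compact, so
$$
\liminf_{t\to\infty}t\,\Delta_e(\varphi,\psi_{te})\ge w_Q^2/2 .
$$

Conversely, disintegration along $x\mapsto k\cdot x$ gives a coupling with $\mathbb E\,(k\cdot(Y'-Y))^2=w_Q^2$. Apply (2.8) with lengths $\lambda t$ and $(1-2\lambda)t$, where $0<\lambda<1/2$. Dominated convergence yields
$$
\limsup_{t\to\infty}t\,\Delta_e(\varphi,\psi_{te})\le\frac{2Q(k)}\lambda+\frac{w_Q^2}{2(1-2\lambda)} .
$$
Let $Q(k)\to0$, then $\lambda\to0$. ∎

## 7 Applications

### 7.1 Isometry group and classical limit

The following statements are immediate from theorem 5.1 and the normal form of real antisymmetric matrices.

**Proposition 7.1.**

*i) The spaces $\mathcal P_1(\theta)$ and $\mathcal P_1(\theta')$ are isometric if and only if $\theta$ and $\theta'$ have the same eigenvalues, counted with multiplicity. The same holds for $\mathcal S_1$.*

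*ii) The isometry group of either space is $\mathbb R^n\rtimes\{R\in O(n):R\theta R^T=\pm\theta\}$.*

*iii) Every isometry of $\mathcal S_1(\theta)$ is affine. Every isometry of $\mathcal P_1(\theta)$ comes from an automorphism or an anti-automorphism of $\mathcal A_\theta$, and so preserves transition probabilities.*

For the Moyal plane, the group is the Euclidean group, with reflections acting antiunitarily. For the standard Moyal space of dimension $2N$, it is $\mathbb R^{2N}\rtimes(U(N)\rtimes\mathbb Z_2)$. So for $N\ge2$, most rotations of the Euclidean space of coherent states do not extend to the other pure states.

By lemma 2.1, the Husimi map changes distances by at most $2\int|u|\,d\sigma$. On the plane with deformation parameter $\theta>0$ and the standard vacuum, this is of order $\sqrt\theta$. The distances therefore become classical as $\theta\to0$. Nevertheless, no two distinct positive values of $\theta$ give isometric spaces: the Planck length is a metric invariant.

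### 7.2 Symplectic orbits and quantum length

Let $\varphi,\psi$ be Gaussian states of the plane with covariance forms $Q_\varphi,Q_\psi$, for instance two states on the symplectic orbit of a coherent state. Theorem 6.1 gives
$$
d(\varphi,\psi_{te})^2=|b(\psi_{te})-b(\varphi)|^2+\Big(\sqrt{Q_\varphi(k)}-\sqrt{Q_\psi(k)}\Big)^2+o(1).
$$

In the Doplicher–Fredenhagen–Roberts model [6], the quantum square-length of two states is the square distance between their barycentres plus the sum of their total variances. The comparison with $d$ is exact on translation orbits [20], and holds at leading order for large translations of oscillator eigenstates [19] (see also the survey [18]). The formula above shows that the two notions separate at the next order. The correction to the spectral distance depends on the direction of separation, whereas the correction to the quantum length does not.

## 8 Conclusion

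The spectral distance between the pure states of a Moyal space determines its dimension, its deformation matrix up to rotation, and its quantum mechanical structure. Its only symmetries are the Euclidean motions compatible with $\pm\theta$.

Our argument uses complete geodesic lines in an essential way, so it does not cover compact examples such as noncommutative tori. We have also not treated approximate isometries, which would be needed to bound from below the Gromov–Hausdorff distance between the state spaces of two Moyal spaces, in connection with the locally compact theory of [17].
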